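# Ballisticity in a Dirichlet environment by exchanging loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the law of large numbers and the velocity bounds of Enriquez and Sabot for random walks in a Dirichlet environment, in the stronger form due to Tournier. The proof rests on a finite-time identity, obtained by exchanging two loops of a path. It uses no Green functions, no integration by parts, no auxiliary walk and no ballisticity criterion. A separate section recovers the low-disorder expansion of the velocity.

## 1. Introduction

### The model and the theorem

Let $d\ge1$ and $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. Write $|\cdot|$ for the $\ell^1$ norm. Fix weights $\alpha_e>0$ for $e\in\mathcal E$, and put
$$\gamma=\sum_e\alpha_e,\qquad \Delta=\sum_e\alpha_e\,e .$$
The environment $\omega$ consists of independent probability vectors $(\omega(x,e))_{e\in\mathcal E}$, $x\in\mathbb Z^d$, each with the Dirichlet law of parameters $(\alpha_e)$. Under $P_x^\omega$, the walk $(X_n)$ is the Markov chain that starts at $x$ and steps from $y$ to $y+e$ with probability $\omega(y,e)$. We write $P$ and $E$ for the joint law of the environment and of the walk started at $0$.

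**Theorem 1.** *Suppose that $|\Delta|=\sum_{i=1}^d|\alpha_{e_i}-\alpha_{-e_i}|>1$. Then there is a deterministic $v\ne0$ such that $X_n/n\to v$, $P$-almost surely. In particular the walk is transient. Moreover,*
$$|(\gamma-1)v-\Delta|\le 1 .$$

This contains the main theorem of Enriquez and Sabot [ES, Theorem 1]. Their hypothesis, that $\alpha_e>1+\alpha_{-e}$ for some $e$, implies $|\Delta|>1$. Since $\gamma>|\Delta|>1$, looking at one coordinate gives their bounds
$$\frac{\alpha_{e_i}-\alpha_{-e_i}-1}{\gamma-1}\le v\cdot e_i\le\frac{\alpha_{e_i}-\alpha_{-e_i}+1}{\gamma-1},\qquad 1\le i\le d .$$

### Previous work

The proof in [ES] has five ingredients:

1. an integration by parts formula on the simplex;
2. derivatives of killed Green functions, used to estimate the drift of Kalikow's auxiliary walk [K];
3. integrability of Green functions on finite sets;
4. the Sznitman–Zerner theorem that Kalikow's condition implies ballisticity [SZ], whose proof must be re-read because the environment is not uniformly elliptic;
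5. a result of Sabot [S1] relating the velocity to the drift of Kalikow's walk.

Theorem 1 as stated above is due to Tournier [T1]. His proof refines the same scheme and uses a sharper integrability criterion.

A second approach uses time reversal; see the survey [ST2]. When $\Delta\ne0$, it gives directional transience with positive probability [ST1]. Together with the zero–one laws of [ZM, B], it leads to almost sure directional transience and identifies the asymptotic direction [T2]. For $d\ge3$, Sabot [S2] showed that the walk is ballistic exactly when $\Delta\neq0$ and $2\gamma-\max_e(\alpha_e+\alpha_{-e})>1$. These deeper results cover more weights, but they do not give the velocity bounds, or ballisticity for $d=2$.

Two recent preprints announce a general directional zero–one law [O1] and that directional transience implies ballisticity for $d\geq 2$ [O2]. The latter assumes uniform ellipticity, so it does not apply here.

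### What is new

The contribution is the proof of Theorem 1, given in full in Section 2. It needs none of the five ingredients above.

- Exchanging two loops gives an exact identity at each fixed time (Lemma 2). Summing it gives $|(\gamma-1)EX_n-n\Delta|\le n$ for every $n$ and all positive weights. All the random variables involved are bounded, so no question of integrability arises.
- Summing the same identity against an exponential gives almost sure directional transience, with no directional zero–one law.
- Since $EX_n$ is already known to grow linearly, a direct count shows that the regeneration times have positive density. The law of large numbers follows.

The only outside tools are the moments of the Dirichlet law and textbook probability: the Markov property, Lévy's zero–one law and the strong law for i.i.d. variables.

Several ideas are borrowed. Invariance under permutation of loops is the partial exchangeability of Diaconis and Freedman [DF]. The regeneration times are those of [SZ], and we prove all that we need about them. Exponential test functions are standard in this subject. The generating function of our identity is, in substance, formula (2) of [ES], and reading its correction term as a probability vector to obtain an $\ell^1$ bound goes back to [T1]. To my knowledge, the finite-time form, its proof by exchanging loops, and the direct route from it to Theorem 1 are new.

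Section 3 proves the second result of [ES], the low-disorder expansion. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

The Dirichlet moments are
$$E\prod_e\omega(x,e)^{n_e}=\frac{\prod_e(\alpha_e)_{n_e}}{(\gamma)_{\sum_e n_e}},\qquad (a)_n=a(a+1)\cdots(a+n-1).$$
Let $M$ be a monomial in the entries of $\omega$, of degree $N$ in $\omega(x,e)$ and of total degree $L$ in the entries at $x$. Since the sites are independent,
$$(\gamma+L)\,E[M\,\omega(x,e)]=(\alpha_e+N)\,E[M].\tag{1}$$

For a finite path $\pi$, let $\omega(\pi)$ be the product of the transition probabilities along it. If $\pi$ starts at $0$, the walk begins with $\pi$ with probability $P(\pi)=E\,\omega(\pi)$. Let $\mathcal F_n=\sigma(X_0,\dots,X_n)$.

### 2.1. Exchanging loops

Consider the first $n$ steps of the walk, and define:

- $L_n(x)$, the number of steps out of $x$;
- $N_n(x,e)$, the number of steps from $x$ to $x+e$;
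- $I_n(x,e)$, equal to $1$ if $L_n(x)\geq1$ and the latest step out of $x$ was to $x+e$, and equal to $0$ otherwise.

**Lemma 2.** *For all positive weights and all $n,x,e$,*
$$(\gamma-1)\,EN_n(x,e)=\alpha_e\,EL_n(x)-E[L_n(x)I_n(x,e)].\tag{2}$$

*Proof.* Drop $x$ and $e$ from the notation, and let
$$Z_n=(\gamma-1)N_n-\alpha_eL_n+L_nI_n .$$
Since $Z_0=0$, it suffices to show that $E[Z_{n+1}-Z_n]=0$. The increment is zero unless $X_n=x$, in which case it equals
$$(\gamma+L_n)\mathbf 1_{\{X_{n+1}=x+e\}}-\alpha_e-L_nI_n .$$
By (1), on $\{X_n=x\}$ the first term has conditional mean $\alpha_e+N_n$ given $\mathcal F_n$. Hence
$$E[Z_{n+1}-Z_n]=E[\,N_n-L_nI_n\,;\ X_n=x\,].$$

On the event $\{X_n=x,\ L_n=j\}$, the path consists of an initial piece ending at the first visit to $x$, followed by $j$ loops from $x$ to $x$. Here $N_n$ counts the loops whose first step is $e$, and $I_n$ indicates whether the last loop is one of them.

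Exchanging the $i$-th loop with the last one is a bijection of this set of paths, and it preserves $\omega(\pi)$. So each loop is as likely as the last one to start with $e$. Therefore $N_n-jI_n$ has mean zero on this event. Summing over $j$ proves the lemma. ∎

Multiply (2) by the vector $e$ and sum over $x$ and $e$. Since $\sum_{x,e}N_n(x,e)\,e=X_n$ and $\sum_xL_n(x)=n$, we get
$$(\gamma-1)\,EX_n=n\Delta-\sum_{x,e}E[L_n(x)I_n(x,e)]\,e .\tag{3}$$
The coefficients in the last sum are nonnegative and add up to $n$. Thus
$$|(\gamma-1)\,EX_n-n\Delta|\le n.\tag{4}$$

### 2.2. Directional transience

From now on assume $|\Delta|>1$. Choose $\ell\in\{-1,1\}^d$ with $\Delta\cdot\ell=|\Delta|$. Call $x\cdot\ell$ the *height* of $x$, and put $H_n=X_n\cdot\ell$. Each step changes the height by $\pm1$, and the downward directions have total weight $(\gamma-|\Delta|)/2$.

Drop the last term of (2) and sum over the downward directions. This shows that the expected number of downward steps out of $x$ is at most $q\,EL_n(x)$, where
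$$q=\frac{\gamma-|\Delta|}{2(\gamma-1)}\in(0,\tfrac12).$$
In particular,
$$EH_n\ge(1-2q)\,n.\tag{5}$$

Put $\theta=\sqrt{q/(1-q)}<1$ and $\kappa=(1-q)\theta+q/\theta=2\sqrt{q(1-q)}<1$. Group the increments of $\theta^{H_n}$ by the edge crossed. The bound on downward steps gives
$$
\begin{aligned}
E\theta^{H_n}-1&=\sum_x\theta^{x\cdot\ell}\sum_e(\theta^{e\cdot\ell}-1)\,EN_n(x,e)\\
&\le(\kappa-1)\sum_x\theta^{x\cdot\ell}\,EL_n(x)=(\kappa-1)\sum_{k<n}E\theta^{H_k}.
\end{aligned}
$$
Hence $E\sum_{k\ge0}\theta^{H_k}\le1/(1-\kappa)$, and so
$$H_n\to+\infty\quad\text{almost surely.}\tag{6}$$

### 2.3. The law of large numbers

Write $X^{(t)}=(X_{t+n}-X_t)_{n\ge0}$. Let $D$ be the set of trajectories from $0$ whose height is never negative, and let $p=P(D)$. Call $t\ge1$ a *record time* if $H_t>H_s$ for all $s<t$. Call it a *regeneration time* if in addition $X^{(t)}\in D$.

Let $\pi$ be a path of length $t$ from $0$ to $x$, and let $A\subset D$ be measurable. By the Markov property in the environment $\omega$,
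$$P(X\text{ begins with }\pi,\ X^{(t)}\in A)=E\big[\omega(\pi)\,P_x^\omega(X^{(0)}\in A)\big].$$
The second factor has mean $P(A)$, and it depends only on the sites of height at least $x\cdot\ell$. This has two consequences.

First, $p>0$. Otherwise, almost surely, no $t$ would satisfy $X^{(t)}\in D$. But by (6) the height attains its minimum, and $X^{(t)}\in D$ at such a time.

Second, if $\pi$ ends at a record time, then $\omega(\pi)$ depends only on sites of height less than $x\cdot\ell$. In that case
$$P(X\text{ begins with }\pi,\ X^{(t)}\in A)=P(\pi)\,P(A).\tag{7}$$

*There are infinitely many regeneration times.* The record times are the hitting times $T_k$ of the heights $k\ge1$, and they are finite by (6). Let $B_K$ be the event that some $T_k$ with $k\ge K$ is a regeneration time. By (7), $P(B_K\mid\mathcal F_{T_k})\ge p$ for every $k\ge K$. By Lévy's zero–one law the left side tends to $\mathbf 1_{B_K}$ as $k\to\infty$. So $P(B_K)=1$ for all $K$. Denote the regeneration times by $\tau_1<\tau_2<\cdots$.

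*The pieces between them are i.i.d.* If $t$ is a regeneration time, the walk never goes below $H_t$ afterwards, so the earlier regeneration times can be read from $(X_0,\dots,X_t)$. Thus
$$\{\tau_j=t\}=\{(X_0,\dots,X_t)\in\Pi_{j,t},\ X^{(t)}\in D\}$$
for some set $\Pi_{j,t}$ of paths ending at a record time. By (7), $X^{(\tau_j)}$ has law $P(\,\cdot\mid D)$ and is independent of $(X_0,\dots,X_{\tau_j})$. The latter path determines $\tau_1,\dots,\tau_j$, while $\tau_{j+1}-\tau_j$ is the first regeneration time of $X^{(\tau_j)}$. Hence the pairs
$$(\tau_{j+1}-\tau_j,\ X_{\tau_{j+1}}-X_{\tau_j}),\qquad j\ge1,$$
are i.i.d.

*Their mean duration $\mu=E[\tau_2-\tau_1]$ is finite.* Let $C_n$ be the number of regeneration times in $[1,n]$. The number of record times in $[1,n]$ is $\max_{s\le n}H_s$. So (7) and (5) give
$$EC_n=p\,E\max_{s\le n}H_s\ge p\,(1-2q)\,n .$$
If $\mu$ were infinite, the strong law would give $\tau_j/j\to\infty$. Then $C_n/n\to0$ almost surely, and in mean by bounded convergence. This is a contradiction.

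*Conclusion.* Since $|X_{\tau_2}-X_{\tau_1}|\le\tau_2-\tau_1$, the strong law gives, almost surely,
$$\frac{X_{\tau_j}}{\tau_j}\to v:=\frac{E[X_{\tau_2}-X_{\tau_1}]}{\mu},\qquad \frac{\tau_{j+1}}{\tau_j}\to1 .$$
For $\tau_j\le n<\tau_{j+1}$ we have $|X_n-X_{\tau_j}|\le\tau_{j+1}-\tau_j=o(n)$. Hence $X_n/n\to v$ almost surely.

By bounded convergence $EX_n/n\to v$, so (4) gives $|(\gamma-1)v-\Delta|\le1$. Finally, $v\neq0$ because $|\Delta|>1$. This proves Theorem 1. ∎

**Remark.** Let $d=1$ and $\Delta>1$. The latest step out of any visited site $x<X_n$ was to the right. The time spent before $n$ at sites $x\ge X_n$ is $o(n)$, since $v>0$. So (3) gives $(\gamma-1)v=\Delta-1$. This is Solomon's formula [So] for this model, and it shows that the bound in Theorem 1 is attained.

## 3. The expansion at low disorder

Put $m_e=\alpha_e/\gamma$ and $b=\sum_em_e\,e$, and suppose $b\ne0$. Let $(S_n)$ be the homogeneous walk from $0$ with step law $m$. Let $g_m$ be its expected number of visits to $0$, counting time $0$. Set
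$$r=\sum_e\sqrt{m_em_{-e}}<1,\qquad \eta=\frac{\max_e\sqrt{m_{-e}/m_e}}{1-r}.$$

**Theorem 3.** *If $|\Delta|>1$ and $\gamma>2d\eta$, then*
$$|(\gamma-1)v-(\gamma-g_m)\,b|\le\beta:=\frac{12\,d\,\eta^2}{\gamma-2d\eta}.$$
*In particular, for fixed $m$ with $b\neq0$, as $\gamma\to\infty$,*
$$v=b-\frac{g_m-1}{\gamma}\,b+O(\gamma^{-2}).$$

The expansion is Theorem 2 of [ES]. The explicit estimate implies their Proposition 3 when $d\ge2$. When $d=1$ its left side is zero, by the remark above and $g_m=1/|b|$.

We keep the idea, from [S1] and [ES], of weighting the environment by a Green function. A count of loops replaces their integration by parts, and two test functions replace their resolvent expansion.

Fix $\delta\in(0,1)$. Give a path $\pi$ of length $n$ the weight $w(\pi)=\delta^{n}\omega(\pi)$, and let
$$G(a,z)=\sum_{\pi:a\to z}w(\pi).$$
Then $\sum_zG(a,z)=1/(1-\delta)$. Let $g(a,z)$ be the same quantity for the constant environment $m$.

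**Lemma 4.** *If $F=G(a,z)\,G(a',z')$, then for all $y$ and $e$,*
$$\big|E[F\,(\omega(y,e)-m_e)]\big|\le\frac2\gamma\,EF .$$

*Proof.* Write $\omega_f=\omega(y,f)$ for $f\in\mathcal E$. If a path makes $L$ steps out of $y$, of which $N$ go to $y+e$, give it the *score* $s=N-\omega_eL$. Scores add under concatenation.

Formula (1) can be written $\gamma E[M(\omega_e-m_e)]=E[M(N-\omega_eL)]$. Summing it over pairs of paths gives
$$\gamma\,E[F(\omega_e-m_e)]=E\sum_{\pi:a\to z}\ \sum_{\pi':a'\to z'}w(\pi)\,w(\pi')\,\big(s(\pi)+s(\pi')\big).$$
The sums converge absolutely and uniformly in $\omega$, because $\delta<1$. It therefore suffices to show that, for fixed $\omega$, the $w$-weighted mean score of the paths between two given points lies in $[-1,1]$.

Paths that avoid $y$ have score $0$. Any other path splits uniquely into an initial piece up to its first visit to $y$, a sequence of loops between successive visits to $y$, and a final piece from its last visit. Fix the initial and final pieces. Their total score lies in $[-\omega_e,1-\omega_e]$.

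Let $Q_f\le\delta\omega_f$ be the total weight of the loops with first step $f$, and let $Q=\sum_fQ_f<1$. The weighted mean score of a sequence of loops is
$$\frac{\sum_{j\ge1}jQ^{j-1}(Q_e-\omega_eQ)}{\sum_{j\ge0}Q^j}=\frac{Q_e-\omega_eQ}{1-Q}=\omega_e-\frac{\omega_e-Q_e}{\sum_f(\omega_f-Q_f)}.$$
This lies in $[\omega_e-1,\omega_e]$. Adding the two intervals gives $[-1,1]$. ∎

*Proof of Theorem 3.*

**Step 1: comparing $G$ with $g$.** Fix sites $x$ and $a$. Define $\tilde E_x[\,\cdot\,]=E[G(0,x)\,\cdot\,]/EG(0,x)$, and set
$$u(y)=\tilde E_x\,G(a,y),\qquad \hat\omega(y,e)=\frac{\tilde E_x[G(a,y)\,\omega(y,e)]}{u(y)} .$$
By Lemma 4, $|\hat\omega(y,e)-m_e|\le2/\gamma$. Put $\varepsilon=2d/\gamma$. Since $\hat\omega(y,\cdot)$ and $m$ are probability vectors,
$$\Big|\sum_e(\hat\omega(y,e)-m_e)\,h_e\Big|\le\varepsilon\max_eh_e\qquad\text{whenever all }h_e\ge0.\tag{8}$$
For bounded $f$, telescoping the sequence $\delta^nE_a^\omega f(X_n)$ and applying $\tilde E_x$ gives
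$$\sum_yu(y)\Big[f(y)-\delta\sum_e\hat\omega(y,e)\,f(y+e)\Big]=f(a).\tag{9}$$

Let $\phi(z)=\prod_i(m_{-e_i}/m_{e_i})^{z_i/2}$ and $\psi(y)=\phi(y-x)$. Then $\sum_em_e\phi(e)=r$ and $\max_e\phi(e)=(1-r)\eta$. By (8),
$$\sum_e\hat\omega(y,e)\,\psi(y+e)\le\rho\,\psi(y),\qquad\text{where } 1-\rho=(1-r)(1-\varepsilon\eta)>0 .$$

First take $f=\min(\psi,K)$ in (9). The bracket is at least $\min(\psi(y),K)-\min(\rho\psi(y),K)\ge0$. As $K\to\infty$, Fatou's lemma gives
$$u(x)\le\sum_yu(y)\,\psi(y)\le\frac{\psi(a)}{1-\rho}.\tag{10}$$

Next take $f=g(\cdot,x)$, which satisfies $f(y)-\delta\sum_em_ef(y+e)=\mathbf 1_{\{y=x\}}$. Then (9) becomes
$$u(x)-g(a,x)=\delta\sum_yu(y)\sum_e(\hat\omega(y,e)-m_e)\,g(y+e,x).$$
The probability that $y+S_n=x$ is at most the mean of $\psi(y+S_n)$, which is $r^n\psi(y)$. So $g(y,x)\le\psi(y)/(1-r)$, and $g(y+e,x)\le\eta\,\psi(y)$. By (8) and (10),
$$|u(x)-g(a,x)|\le\frac{\varepsilon\eta\,\psi(a)}{1-\rho}.$$
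Since $\tilde E_x[G(a,x)\,\omega(x,e)]=u(x)\,\hat\omega(x,e)$, we conclude that
$$\big|\tilde E_x[G(a,x)\,\omega(x,e)]-m_e\,g(a,x)\big|\le\frac{\phi(a-x)}{1-\rho}\Big(\frac2\gamma+m_e\varepsilon\eta\Big).\tag{11}$$

Now put
$$\lambda(x,e)=\omega(x,e)\big(G(x,x)-\delta G(x+e,x)\big),\qquad \bar\lambda(e)=m_e\big(g(0,0)-\delta g(e,0)\big).$$
Apply (11) with $a=x$ and with $a=x+e$. Using $1+\phi(e)\le2\eta$, $\sum_em_e(1+\phi(e))\le2$ and $1/(1-r)\le\eta$, we get
$$\sum_e\big|\tilde E_x\lambda(x,e)-\bar\lambda(e)\big|\le\frac{6\varepsilon\eta}{1-\rho}\le\frac{6\varepsilon\eta^2}{1-\varepsilon\eta}=\beta.\tag{12}$$

**Step 2: identity (3) at a geometric time.** Let $\zeta\ge1$ be independent of everything else, with $P(\zeta>n)=\delta^n$. The product $L_\zeta(x)I_\zeta(x,e)$ counts the pairs $i\le j<\zeta$ such that $X_i=X_j=x$, $X_{j+1}=x+e$, and $x$ is not visited strictly between $j$ and $\zeta$. By the Markov property, its mean given $\omega$ is
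$$G(0,x)\,G(x,x)\,\omega(x,e)\Big(1-\delta\,\frac{G(x+e,x)}{G(x,x)}\Big)=G(0,x)\,\lambda(x,e).$$
Average (3) over $n=\zeta$ and multiply by $1-\delta=1/E\zeta$:
$$(\gamma-1)(1-\delta)\,EX_\zeta=\gamma b-\sum_x(1-\delta)\,EG(0,x)\sum_e\tilde E_x[\lambda(x,e)]\,e.\tag{13}$$
The weights $(1-\delta)EG(0,x)$ add up to $1$.

The steps of $S$ are exchangeable, so $E[S_1;S_n=0]=\frac1nE[S_n;S_n=0]=0$. Hence
$$\delta\sum_em_e\,g(e,0)\,e=\sum_{n\ge1}\delta^nE[S_1;S_n=0]=0,$$
which gives $\sum_e\bar\lambda(e)\,e=g(0,0)\,b$. So (12) and (13) yield
$$\big|(\gamma-1)(1-\delta)\,EX_\zeta-(\gamma-g(0,0))\,b\big|\le\beta .$$

Finally let $\delta\uparrow1$. Then $g(0,0)\to g_m$. Since $EX_n/n\to v$, we also have
$$(1-\delta)\,EX_\zeta=(1-\delta)^2\sum_{n\ge1}\delta^{n-1}EX_n\to v .$$
This proves the estimate. Dividing it by $\gamma-1$ gives the expansion. ∎
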